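\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{eg}[defn]{Example}
\newtheorem{ass}[defn]{Hypothesis}
\newtheorem{ques}[defn]{Question}

\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\lm}{\longrightarrow}
\newcommand{\shom}{\mathcal{H}\mathit{om}}
\newcommand{\send}{\mathcal{E}\!\mathit{nd}}
\newcommand{\sspec}{\mathcal{S}\mathit{pec}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\bara}{\bar{A}}
\newcommand{\barw}{\bar{\omega}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\vspace{2mm}}
\DeclareMathOperator{\Hom}{Hom}
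\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}

\begin{document}

\begin{center}
\LARGE \textbf{Ruled and half-ruled orders are non-commutative $\PP^1$-bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the ruled and half-ruled orders of the Mori program for orders on surfaces are non-commutative $\PP^1$-bundles, given by bimodules of rank $(2,2)$ and $(4,1)$ respectively. We also extend the description of the Hilbert scheme of rational curves and the non-commutative Mori contraction, due to D.~Chan and K.~Chan, to maximal orders of either type with arbitrary ramified fibres and arbitrary singularities, in any characteristic. Their minimality condition on the second Chern class is weakened to one which is necessary and sufficient, and the minimal value is computed.
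\end{abstract}

The base field $k$ is algebraically closed. Its characteristic is arbitrary, except that it is zero whenever we speak of terminal orders.

\section{Introduction} \label{sintro}

In the minimal model program for orders on surfaces [CI], the Mori fibre spaces over a curve are the ruled and half-ruled orders. They are defined by their ramification data. A quite different class of non-commutative ruled surfaces was constructed by Van den Bergh [VdB], who attached a non-commutative $\PP^1$-bundle $\PP(E)$ to a locally free bimodule $E$. The purpose of this paper is to show that the first class lies in the second, provided that we allow the bimodules of rank $(4,1)$ studied in [dTP].

Let $f:Z \lm C$ be a $\PP^1$-bundle over a smooth projective curve with generic point $\eta$. Let $A$ be a maximal order on $Z$ in a central division $k(Z)$-algebra $Q$ of degree $e$. We write $A_\eta$ for its restriction to the generic fibre and put $d:=\chi(A_\eta)$, computed over $k(C)$. We say that $A$ has {\em ruled type} if $d=e$, and {\em half-ruled type} if $e=2$ and $d=1$.

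A {\em ruled order} is a terminal order whose ramification, apart from fibres, is a bisection of $f$. It has ruled type by [CC, proposition~3.1]. A {\em half-ruled order} is a terminal order of degree two whose ramification, apart from fibres, is a trisection. It has half-ruled type. In characteristic zero, the two types account for all maximal orders with $d>0$, that is, with canonical divisor negative on the fibres (see [AdJ, proposition~4.2.4] and [BP, \S4.2]). We will not use this last fact.

The sheaf $f_*A$ is commutative, and we put $C':=\sspec_C f_*A$. The main theorem of D.~Chan and K.~Chan [CC, theorem~1.4] concerns a ruled order with minimal $c_2$ in its Morita equivalence class, all of whose ramified fibres have ramification index $e$. It says that $C'$ is smooth, that it is a component of $\Hilb A$ with universal family the multiplication map $\Psi:A\otimes_Z f^*f_*A \lm A$, and that $f_*A \lm A$ gives the non-commutative Mori contraction of [CN1]. They expected the condition on ramified fibres to be superfluous, and offered their theorem as evidence for a positive answer to the following.

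\begin{ques} \label{qbundle}
Is every ruled order a non-commutative $\PP^1$-bundle?
\end{ques}

We settle both points. Call $A$ {\em vertically minimal} if $c_2(A)\leq c_2(A')$ for every maximal order $A'$ in $Q$ with $A'_\eta=A_\eta$. A terminal order with minimal $c_2$ in its Morita equivalence class is vertically minimal (see proposition~\ref{pterminal}), so our first result contains [CC, theorem~1.4].

\begin{thm} \label{tmori}
Let $A$ be any maximal order of ruled or half-ruled type, and let $g$ be the genus of the normalisation of $C'$. Then $\chi(A)\leq 1-g$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is vertically minimal.
\item[(b)] $\chi(A)=1-g$.
\item[(c)] $C'$ is smooth and $R^1f_*A=0$.
\end{enumerate}
For ruled type, they are also equivalent to the smoothness of $C'$ alone. When they hold, we have the following.
\begin{enumerate}
\item For every closed fibre $F$, the sheaf $A|_F$ is isomorphic to $\calo_F^{d}\oplus\calo_F(-1)^{e^2-d}$.
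\item $C'$ is a connected component of $\Hilb A$ with universal family $\Psi$. Every member of this family is a $K$-non-effective rational curve with self-intersection zero.
\item The associated non-commutative Mori contraction is the exact functor $A\otimes_{f^*f_*A}f^*(-)$, whose right adjoint is $f_*$.
\end{enumerate}
\end{thm}

Our main theorem answers question~\ref{qbundle}, and also its analogue for half-ruled orders.

\begin{thm} \label{tmain}
Let $A$ be a ruled or half-ruled order. More generally, in any characteristic, let $A$ be a maximal order of ruled or half-ruled type whose reflexive modules are all locally free. Then there are smooth finite covers $C_0,C_1$ of $C$, a locally free $(\calo_{C_0},\calo_{C_1})$-bimodule $E$ and an equivalence
$$ A\mbox{-}\Mod \ \simeq\ \PP(E) $$
with the following properties.
\begin{enumerate}
\item For ruled type, both covers have degree $e$ and $E$ has rank $(2,2)$. If $e$ is odd, then $C_0\simeq C_1$.
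\item For half-ruled type, $C_0=C$, the cover $C_1$ has degree four and $E$ is a line bundle on $C_1$. Thus $E$ has rank $(4,1)$.
\item If $A$ is vertically minimal, then $C_0=C'$, the module $A$ corresponds to the structure sheaf, and the Mori contraction is the projection $\PP(E)\lm C_0$.
\end{enumerate}
\end{thm}

The curves $C_0,C_1$ are determined by the generic fibre, and can have different genera when $e$ is even (example~\ref{etwo}). They also control the second Chern class. Artin and de Jong showed that $c_2$ is bounded below on the maximal orders in $Q$ (see [CC, proposition~4.1]). In corollary~\ref{csharp} we find the exact bound for both types. Under the hypotheses of theorem~\ref{tmain}, we list all the vertically minimal orders in proposition~\ref{pclassify}.

Earlier work comparing orders with $\PP^1$-bundles mostly goes in the other direction. Rains [Ra1, \S3], [Ra2, \S10.1] starts with a bundle of rank $(2,2)$ over curves and shows that, when a certain automorphism has finite order, it is a maximal order on a ruled surface. Part~i) of theorem~\ref{tmain} is a converse for terminal orders in division rings. Belmans, Presotto and Van den Bergh [BPV] use Clifford algebras to compare certain half-ruled del Pezzo orders on $\mathbb{F}_1$ with the bundles attached to degree four maps $\PP^1\lm\PP^1$. Part~ii) applies to every half-ruled order over every base curve. Over the generic point of $C$, theorem~\ref{tmain} is a case of Nyman's non-commutative Tsen theorem [Ny1], [Ny2], so the work lies in crossing the special fibres.

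In [CC], the special fibres are analysed one type at a time and the smoothness of $C'$ is deduced at the end. We reverse the order. We first modify $A$ so that $C'$ is smooth. For ruled type, every fibre is then automatically semistable, and $R^1f_*A$ vanishes by Serre duality. No local structure theory is needed for this. For half-ruled type, we reach semistability by elementary modifications in the manner of Langton [La]. Semistability then lets us construct Euler sequences over the whole of $C$. The passage from Euler sequences to a non-commutative symmetric algebra follows a pattern found in [VdB], [Ny1] and [CN2], and the final equivalence is modelled on [AZ94].

Section~\ref{ssetup} fixes notation and collects what we need about maximal orders. Section~\ref{sfibre} proves a Riemann--Roch formula and vanishing results on a fibre, which are applied to the generic fibre in section~\ref{sgeneric}. Theorem~\ref{tmori} is proved in sections~\ref{sminimal} and \ref{smori}. We construct the Euler sequences in section~\ref{seuler} and prove theorem~\ref{tmain} in section~\ref{sbundle}.

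\section{Background and Setup} \label{ssetup}

From now on, $A$ is a maximal order of ruled or half-ruled type. Modules are quasi-coherent left modules, and $\shom$ without a subscript is taken over $A$. We put $K=k(C)$, write $X\simeq\PP^1_K$ for the generic fibre of $f$, and reserve $F$ for closed fibres. The canonical bimodule is $\omega_A=\shom_Z(A,\omega_Z)$.

We use the terminology of [CN1] and [CC, \S2]. A {\em rational curve} is a quotient $M$ of $A$, pure of dimension one, with $h^0(M)=1$ and $h^1(M)=0$. It is {\em $K$-non-effective} if $H^0(\omega_A\otimes_A M)=0$, and has {\em self-intersection zero} if $\sum(-1)^i\dim\Ext^i_A(M,M)=0$. The {\em non-commutative Mori contraction} is the Fourier--Mukai type transform, from sheaves on the component of $\Hilb A$ containing $M$ to $A$-modules, whose kernel is the universal family. For the Hilbert scheme itself, see [AZ01].

The following facts can be found in [AG, theorem~1.5] and [Re, \S\S17,18]. An order on $Z$ is maximal if and only if it is reflexive and its stalk at the generic point of every prime divisor $Y$ is maximal. Such a stalk $A_Y$ has a unique simple module, and its one-sided ideals are principal. Hence finitely generated torsion-free $A_Y$-modules are free, and all maximal $\calo_{Z,Y}$-orders in $Q$ are conjugate.

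A {\em lattice} is a non-zero coherent $A$-module $P$ which is reflexive, or equivalently locally free, as a sheaf on $Z$. We put $r(P)=(\rk P)/e^2$. If $P\subset Q$ is a lattice, then its right order
$$ O(P):=\{q\in Q \mid Pq\subseteq P\}\simeq \send_A(P)^{op} $$
is maximal. Every maximal order $A'$ in $Q$ has this form, with $P=(AA')^{**}$. By conjugacy, all these orders have the same discriminant, so their first Chern classes agree numerically. They therefore have the same invariant $d$, and Riemann--Roch gives
\begin{equation} \label{ec2}
c_2(A')-c_2(A)=\chi(A)-\chi(A').
\end{equation}

The next lemma is well known in characteristic zero. It is the reason that ramified fibres need no separate treatment.

\begin{lemma} \label{lsimple}
For every prime divisor $Y\subset Z$, the simple $A_Y$-module has dimension $e$ over $k(Y)$.
\end{lemma}
\pf The completion of $A_Y$ is $M_m(\Delta)$, where $\Delta$ is the valuation ring of a division algebra of degree $n=e/m$. By Tsen's theorem, the residue ring $\bar\Delta$ is a field. Put $\phi=[\bar\Delta:k(Y)]$ and let $\epsilon$ be the ramification index of $\Delta$, so that $\epsilon\phi=n^2$ by [Re, \S13]. The extension $\bar\Delta/k(Y)$ has a primitive element, because $[k(Y):k(Y)^p]=p$ in characteristic $p$. A lift of this element generates a subfield of degree at least $\phi$, and a uniformiser generates a subfield of degree at least $\epsilon$. Subfields have degree at most $n$, so $\epsilon=\phi=n$. The simple module $\bar\Delta^m$ thus has dimension $mn=e$.
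\epf

Let $\Phi$ be a fibre of $f$, either closed or generic. For a coherent $A|_\Phi$-module $N$ of positive rank as a sheaf on $\Phi$, we define the {\em slope}
$$ \mu(N):=\frac{e^2\,\chi(N)}{d\,\rk N}. $$
With this normalisation, $\mu(A|_\Phi)=1$. A non-zero torsion-free $N$ is {\em semistable} if no submodule has larger slope, and {\em stable} if every non-zero submodule of smaller rank has smaller slope. The usual formal properties hold:
\begin{itemize}
\item an extension of semistable modules of the same slope is semistable;
\item there is no non-zero map from a semistable module to a semistable module of smaller slope;
\item a non-zero map from a stable module to a semistable module of the same slope is injective.
\end{itemize}
A lattice $P$ is flat over $C$, so $\mu(P):=\mu(P|_\Phi)$ is independent of $\Phi$.

If a finite commutative $\calo_C$-algebra $R$ acts on $P$ by $A$-linear maps and $G$ is an $R$-module, we abbreviate $f^*G\otimes_{f^*R}P$ to $G\otimes_R P$. For a closed point $b$ of $\sspec_C R$, we put $P_b=k(b)\otimes_R P$.

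\begin{lemma} \label{lfamily}
Let $P$ be a lattice, let $L\supseteq K$ be a subfield of $\End_A P_\eta$, and let $R$ be the integral closure of $\calo_C$ in $L$.
\begin{enumerate}
\item There is a lattice with the same generic fibre as $P$ on which $R$ acts.
\item Suppose $R$ acts on $P$. Then $P$ is flat over $R$. If $b$ lies over $c\in C$ and $F=f^{-1}(c)$, then $P_b$ is a torsion-free $A|_F$-module whose rank and Euler characteristic are those of $P_\eta$ divided by $[L:K]$. Each such $P_b$ embeds in $P|_F$, and $P|_F$ has a filtration whose factors are among these $P_b$.
\item If moreover $[L:K]=e\,r(P)$, then $P|_F$ is semistable for every $F$.
\end{enumerate}
\end{lemma}
\pf For i), take the reflexive hull of the image of $f^*R\otimes_Z P$ in $P\otimes_Z k(Z)$.

For ii), view $P$ as a sheaf on $Z\times_C\sspec_C R$. This is a $\PP^1$-bundle over a smooth curve and is finite over $Z$. Since $P$ has depth two at all closed points, it is locally free on this surface. This gives flatness and the assertions about $P_b$. We have $P|_F=(R/\mmm_cR)\otimes_R P$. The composition factors of $R/\mmm_cR$ are the $k(b)$, and each occurs in the socle. The rest of ii) follows by flatness.

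In iii), the modules $P_b$ have rank $e$. By lemma~\ref{lsimple}, they have no non-zero submodules of smaller rank, so they are stable. They all have slope $\mu(P)$, so $P|_F$ is semistable.
\epf

The following condition is needed for theorem~\ref{tmain} but not for theorem~\ref{tmori}.

\begin{ass} \label{alf}
Every lattice is locally free as an $A$-module.
\end{ass}

The case $r(P)=1$ of the next result is [CC, proposition~4.2].

\begin{prop} \label{pterminal}
Terminal orders satisfy hypothesis~\ref{alf}. In particular, a terminal order is Morita equivalent to every maximal order in $Q$.
\end{prop}
\pf Let $p\in Z$ be a closed point. We use the local structure theorem [CI, \S2.3], as stated in [CC, theorem~2.1]. The completion $\hat A_p$ has global dimension two. It is a full matrix algebra over the ring $S$ of $n\times n$ matrices with entries in $k\langle\langle x,y\rangle\rangle/(yx-\zeta xy)$ whose entries below the diagonal lie in $(x)$. Here $\zeta$ is a root of unity of some order $m$, and $\hat\calo_{Z,p}=k[[u,v]]$ with $u=x^m$, $v=y^m$.

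Let $P$ be a lattice and $r=r(P)$. Since $\hat P_p$ has depth two, it is projective. It is thus a direct sum of copies of the indecomposable projectives $\Pi_1,\ldots,\Pi_n$ given by the columns of $S$. The prime $(u)$ contracts to a prime of height at most one in $\calo_{Z,p}$, and $P$ is free there. So $\hat P_p$ and $\hat A_p^r$ become isomorphic on localising at $(u)$. The semisimple quotient of $S_{(u)}$ is $k((y))^n$, and the tops of the localised $\Pi_a$ are the $n$ distinct simple modules. Hence each $\Pi_a$ has the same multiplicity in $\hat P_p$ as in $\hat A_p^r$. Thus $\hat P_p$ is free, and so $P$ is free near $p$. Finally, a locally free lattice $P\subset Q$ gives a Morita equivalence between $A$ and $O(P)$.
\epf

\section{Cohomology on a fibre} \label{sfibre}

In this section, $\Phi$ is the generic fibre or, if hypothesis~\ref{alf} holds, any fibre. We put $\bara=A|_\Phi$ and $\barw=\omega_A|_\Phi\simeq\shom_\Phi(\bara,\omega_\Phi)$. All modules are coherent. For a locally free $\bara$-module $V$ of rank $r(V)$ and any $\bara$-module $N$, we write $h^i(V,N)$ and $\chi(V,N)$ for the cohomological invariants of the sheaf $\shom(V,N)$. On the generic fibre, every torsion-free module is locally free.

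\begin{prop} \label{pRR}
If $N$ has finite length, then $\chi(V,N)=r(V)\chi(N)$. If $N$ has positive rank, then
$$ \chi(V,N)=\frac{d\,r(V)\rk N}{e^2}\,\bigl(\mu(N)-\mu(V)+1\bigr). $$
\end{prop}
\pf The two formulas combine to
$$ \chi(V,N)=r(V)\Bigl(\chi(N)+\frac{d\,\rk N}{e^2}\bigl(1-\mu(V)\bigr)\Bigr). $$
Both sides are additive in $N$. They agree when $N$ has finite length, since $V$ is locally free. The stalk of $\bara$ at the generic point of $\Phi$ is an artinian ring with a unique simple module. So the Grothendieck group of $\bara$-modules, modulo classes of finite length, is infinite cyclic, and it suffices to check a single $N$ of positive rank. Take $N=\barw$, which has rank $e^2$ and Euler characteristic $-d$. As $\shom(V,\barw)=\shom_\Phi(V,\omega_\Phi)$, both sides equal $-\chi(V)$.
\epf

The bimodule $\barw$ is locally free of rank one on the left. By duality, its endomorphisms as a left module are exactly the right multiplications. Hence it is locally the twist of $\bara$ by an automorphism. In particular it is invertible, and $\barw^{-1}$ is also locally free of rank one. We obtain a rank-preserving auto-equivalence
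$$ \tau:=\barw\otimes_{\bara}-\ =\ \shom(\barw^{-1},-). $$
Proposition~\ref{pRR} with $V=\barw^{-1}$ shows that $\tau$ changes all slopes by the same constant. Evaluating on $\bara$ gives
$$ \mu(\tau N)=\mu(N)-2. $$
Thus $\tau$ preserves stability and semistability. Since $\shom_\Phi(\shom(V,N),\omega_\Phi)\simeq\shom(N,\tau V)$, Serre duality on $\Phi$ gives
\begin{equation} \label{eserre}
h^1(V,N)=\dim\Hom(N,\tau V).
\end{equation}

\begin{prop} \label{pvanish}
Let $V$ be semistable and locally free, and let $N$ be non-zero and torsion-free.
\begin{enumerate}
\item If $N$ is semistable and $\mu(N)<\mu(V)$, then $h^0(V,N)=0$.
\item If $N$ is semistable and $\mu(N)>\mu(V)-2$, then $h^1(V,N)=0$.
\item If $N$ is semistable and $\mu(N)>\mu(V)-1$, then the evaluation map $\Hom(V,N)\otimes V\lm N$ is surjective.
\item If $h^0(V,N)=h^1(V,N)=0$, then $N$ is semistable of slope $\mu(V)-1$.
\end{enumerate}
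\end{prop}
\pf Part i) is formal, and ii) follows from (\ref{eserre}) because $\tau V$ is semistable of slope $\mu(V)-2$.

For iii), let $N'$ be the image of the evaluation map, so $h^0(V,N')=h^0(V,N)$. By ii), we have $h^1(V,N)=h^1(V,V)=0$. As $N'$ is a quotient of a sum of copies of $V$, we also have $h^1(V,N')=0$. Hence $\chi(V,N/N')=0$. A non-zero quotient of $N$ either has finite length or has slope at least $\mu(N)$. In both cases, proposition~\ref{pRR} shows that $\chi(V,-)$ is positive on it. Thus $N'=N$.

For iv), proposition~\ref{pRR} gives $\mu(N)=\mu(V)-1$. A submodule $N'$ of larger slope would have $\chi(V,N')>0$, and so would receive a non-zero map from $V$. This is impossible.
\epf

\section{Generic behaviour} \label{sgeneric}

We now apply these results on $X$. Since $Q$ is a division ring, every torsion-free $A_\eta$-module $V$ with $r(V)=1$ is stable. In particular, $V_0:=A_\eta$ is stable of slope one, and $H^1(A_\eta)=0$ by proposition~\ref{pvanish}ii). The next result is a form of the familiar description of bundles on a non-commutative curve of genus zero (compare [Ny1] and [AdJ, \S4]).

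\begin{prop} \label{pgeneric}
\begin{enumerate}
\item If $V$ is stable, then $\End V$ is a field of degree $d\,r(V)^2$ over $K$.
\item If $V$ is stable and $V'$ is semistable of the same rank and slope, then $V\simeq V'$.
\item There is a stable module $V_1$ of slope zero, with $r(V_1)=1$ for ruled type and $r(V_1)=2$ for half-ruled type.
\item Every torsion-free module $V$ with $r(V)=1$ is isomorphic to some $\tau^nV_0$ or, for ruled type only, to some $\tau^nV_1$.
\end{enumerate}
\end{prop}
\pf In i), the ring $\End V$ is a finite-dimensional division algebra over $K$, so is a field by Tsen's theorem. Its dimension is $\chi(V,V)=d\,r(V)^2$ because $h^1(V,V)=0$. In ii), we have $\chi(V,V')>0$, so there is a non-zero map $V\lm V'$. It is injective, and hence bijective by comparing ranks and Euler characteristics.

By lemma~\ref{lsimple}, the simple module at a closed point $x\in X$ has dimension $e\,[k(x):K]$ over $K$. Any torsion-free $V$ with $r(V)=1$ shares a submodule of finite colength with $A_\eta$, so $\chi(V)\equiv d \pmod e$. Thus $\mu(V)=\chi(V)/d$ is an integer, and it is odd for half-ruled type. Part iv) will therefore follow from ii) and iii).

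It remains to construct $V_1$. For ruled type, take the kernel of a surjection from $A_\eta$ to the simple module at a $K$-rational point. For half-ruled type, $\Ext^1(A_\eta,\barw)\simeq H^0(A_\eta)^*$ is non-zero, and we take a non-split extension
$$ 0\lm\barw\lm V_1\lm A_\eta\lm 0. $$
Then $\chi(V_1)=0$. Let $V\subset V_1$ have $r(V)=1$ and $\chi(V)\geq 0$. As $\chi(V)$ is odd, it is at least one. Since $\chi(\barw)=-1$, the module $V$ is not contained in $\barw$ and so injects into $A_\eta$. But $\chi(A_\eta)=1$, so this injection is an isomorphism and splits the sequence. Hence there is no such $V$, and $V_1$ is stable.
\epf

For $i=0,1$, let $L_i=\End V_i$, let $R_i$ be the integral closure of $\calo_C$ in $L_i$, and put $C_i=\sspec_C R_i$. The degrees of $C_0,C_1$ over $C$ are $e,e$ for ruled type and $1,4$ for half-ruled type. Note that $L_0=H^0(A_\eta)$. Hence $f_*A$ is commutative, as observed in [CC], and $C_0$ is the normalisation of $C'$.

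\begin{cor} \label{codd}
If $A$ has ruled type and $e$ is odd, then $C_0\simeq C_1$.
\end{cor}
\pf The module $V_0\otimes_X\calo_X(1)$ has endomorphism ring $L_0$. Its slope $1+e$ is even, so it is isomorphic to some $\tau^nV_1$.
\epf

\section{Vertically minimal orders} \label{sminimal}

In this section we prove the equivalences in theorem~\ref{tmori}. We do not assume hypothesis~\ref{alf}.

\begin{defn} \label{dgood}
A lattice $P$ is {\em good} if $P_\eta$ is stable, the sheaf of domains $f_*\send_A P$ is integrally closed, and $P|_F$ is semistable for every closed fibre $F$.
\end{defn}

\begin{prop} \label{pruled}
If $A$ has ruled type and $C'$ is smooth, then $A$ is a good lattice and $R^1f_*A=0$.
\end{prop}
\pf The algebra $f_*A=R_0$ acts on the lattices $A$ and $\omega_A$ by right multiplication, and $[L_0:K]=e$. By lemma~\ref{lfamily}iii), the left modules $A|_F$ and $\omega_A|_F$ are semistable for every $F$. Their slopes are $1$ and $-1$, so
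$$ H^1(A|_F)^*\simeq H^0(\omega_A|_F)=\Hom_A(A|_F,\omega_A|_F)=0. $$
The result follows by cohomology and base change.
\epf

For half-ruled type, we have $f_*A=\calo_C$ automatically, but semistability must be arranged. The following is a variant of Langton's argument [La], in which $R^1f_*A$ bounds the number of steps.

\begin{prop} \label{phalf}
Suppose that $A$ has half-ruled type.
\begin{enumerate}
\item There is a lattice $P\subseteq A$ with $P_\eta=A_\eta$ such that every $P|_F$ is stable. For such a lattice, $R^1f_*O(P)=0$.
\item If $R^1f_*A=0$, then every $A|_F$ is stable.
\end{enumerate}
\end{prop}
\pf Let $P$ be a lattice with $P_\eta=A_\eta$. Then $P|_F$ has rank four and Euler characteristic one, and its submodules have even rank by lemma~\ref{lsimple}. So $P|_F$ fails to be stable precisely when it has a torsion-free quotient $N$ of rank two with $\chi(N)\leq 0$. If $R^1f_*A=0$, then any non-zero quotient $N$ of $A|_F$ has $h^1(N)=0$ and $h^0(N)\geq 1$. This proves ii).

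For i), let $\ell$ be the length of $R^1f_*A$, so that $\chi(A)=\chi(\calo_C)-\ell$. Consider the set of lattices $P\subseteq A$ with $P_\eta=A_\eta$ and $\chi(P)\geq\chi(A)$. It contains $A$. For $P$ in this set, $f_*P=\calo_C(-D)$ for some effective divisor $D$. As $R^1f_*P$ has finite length,
$$ \chi(\calo_C)-\deg D\ \geq\ \chi(P)\ \geq\ \chi(\calo_C)-\ell. $$
Thus $\deg D\leq\ell$. Now $P$ is a left ideal, so it contains $A(-f^*D)$. The support cycle of $A/P$ is therefore a sum of at most $4\ell$ fibres, counted with multiplicity. Choose $P$ for which this number is maximal. If some $P|_F$ had a quotient $N$ as above, then $\ker(P\lm N)$ would be a lattice in our set with a larger number. So every $P|_F$ is stable.

Finally, put $A'=O(P)$. An endomorphism of $P$ which vanishes on $P|_F$ is divisible by a local equation for $F$. Hence $H^0(A'|_F)$ embeds in $\End_A(P|_F)=k$. Since $\chi(A'|_F)=1$, we obtain $H^1(A'|_F)=0$.
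\epf

\begin{thm} \label{tminimal}
There is a good lattice $P\subset Q$ with $P_\eta=A_\eta$ such that $O(P)$ satisfies condition (c) of theorem~\ref{tmori}. We have $\chi(A)\leq 1-g(C_0)$, and conditions (a), (b), (c) are equivalent. If they hold, then $A$ is itself a good lattice.
\end{thm}
\pf For ruled type, lemma~\ref{lfamily} gives a good lattice $P$ with $P_\eta=A_\eta$ on which $R_0$ acts. Then $f_*O(P)=R_0$, and we apply proposition~\ref{pruled} to the order $O(P)$. For half-ruled type, we use proposition~\ref{phalf}i). In both cases, $O(P)_\eta=A_\eta$.

For any maximal order $A'$ with $A'_\eta=A_\eta$, the Leray spectral sequence gives
$$ 1-g(C_0)-\chi(A')=\len(R_0/f_*A')+\len(R^1f_*A'). $$
This proves the inequality and the equivalence of (b) and (c). The bound is attained by $O(P)$, so (a) and (b) are equivalent by (\ref{ec2}). The last assertion follows from propositions~\ref{pruled} and \ref{phalf}ii).
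\epf

By (\ref{ec2}), the next result determines the minimal second Chern class.

\begin{cor} \label{csharp}
The maximum of $\chi(A')$ over all maximal orders $A'$ in $Q$ is $1-\min\{g(C_0),g(C_1)\}$ for ruled type, and $1-g(C)$ for half-ruled type.
\end{cor}
\pf Write $A'=O(P)$, so that $H^0(A'_\eta)\simeq\End P_\eta$. By proposition~\ref{pgeneric}iv), the fields which occur in this way are $L_0$ and, for ruled type, $L_1$. Now apply theorem~\ref{tminimal} to $A'$.
\epf

In the following examples, $k$ has characteristic zero and $K=k(t)$.

\begin{eg} \label{epartial}
{\em Let $Q$ be the symbol algebra $(t^2(t-1)(t-2),u)$ of degree four over $k(t,u)$, and let $Z=\PP^1\times\PP^1$. Its maximal orders are ramified with index four on the sections $u=0,\infty$ and the fibres $t=1,2$, and with index two on the fibre $t=0$. They are ruled orders to which [CC, theorem~1.4] does not apply.}
\end{eg}

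\begin{eg} \label{etwo}
{\em Put $a=t(t-1)(t-2)(t-3)$ and let $Q$ be the quaternion algebra $(t,u^2-a)$. On $\mathbb{F}_2$, its maximal orders are ruled orders ramified on the curve $u^2=a$ and the fibre $t=\infty$. Since $(a,u^2-a)$ is split, $Q$ contains both $K(\sqrt{t})$ and $K(\sqrt{at})$. Each of these fields equals $H^0(A'_\eta)$ for some maximal order $A'$, so they are $L_0$ and $L_1$ in some order. Hence one of $C_0,C_1$ is rational and the other is elliptic. The vertically minimal orders with $C'$ elliptic do not have minimal $c_2$ in their Morita equivalence class.}
\end{eg}

\section{The non-commutative Mori contraction} \label{smori}

We now prove parts i), ii) and iii) of theorem~\ref{tmori}. Assume that $C'$ is smooth and $R^1f_*A=0$, and put $R=f_*A$. By lemma~\ref{lfamily}ii), the map $\Psi$ is a flat family of quotients of $A$ parametrised by $C'$. Its member at $b\in C'$ is $M_b:=A/A\mmm_b$. This is a vector bundle of rank $e^2/d$ on a fibre $F$, with $\chi(M_b)=1$.

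Let $H\subseteq\Hilb A$ be the open and closed subscheme parametrising the quotients $M$ of rank zero on $Z$ such that $c_1(M)$ is numerically $(e^2/d)F$ and $\chi(M)=1$.

\begin{lemma} \label{lcoh}
If $M$ is a closed point of $H$, then $M$ has no higher cohomology, and $H^0(M)$ is spanned by the image of $1\in A$.
\end{lemma}
\pf Since $c_1(M).F=0$, the support of $M$ lies in finitely many fibres. So $f_*M$ has finite length. Also $R^1f_*M$ is a quotient of $R^1f_*A=0$. Thus the higher cohomology vanishes and $h^0(M)=\chi(M)=1$. The image of $1$ is non-zero because it generates $M$.
\epf

\begin{prop} \label{pcurves}
Each $M_b$ is a $K$-non-effective rational curve with self-intersection zero, and $A|_F\simeq\calo_F^d\oplus\calo_F(-1)^{e^2-d}$ for every $F$.
\end{prop}
\pf By lemma~\ref{lcoh}, $M_b$ is a rational curve. As a sheaf, it is thus the sum of $\calo_F$ and copies of $\calo_F(-1)$. The sheaf $A|_F$ is an iterated extension of $d$ such sheaves, and these extensions split.

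By lemma~\ref{lfamily}ii), the module $\omega_A\otimes_AM_b=\omega_A/\omega_A\mmm_b$ embeds in $\omega_A|_F$. The latter has no sections, since $H^1(A|_F)=0$. So $M_b$ is $K$-non-effective.

Finally, $A\mmm_b$ is locally free over $A$, and is isomorphic to $A$ in a neighbourhood of $F$. Hence $\Ext^i_A(A\mmm_b,M_b)\simeq\Ext^i_A(A,M_b)$ for all $i$. The sequence $0\lm A\mmm_b\lm A\lm M_b\lm 0$ now shows that the self-intersection is zero.
\epf

\begin{thm} \label{thilb}
The family $\Psi$ induces an isomorphism $C'\lm H$.
\end{thm}
\pf Let $S$ be a $k$-scheme of finite type and let $A_S:=A\otimes_k\calo_S\lm\calm$ be a flat family of quotients in $H$. We must show that it is the pull-back of $\Psi$ along a unique morphism $S\lm C'$.

Let $s\in H^0(\calm)$ be the image of $1$. By lemma~\ref{lcoh} and base change, the push-forward of $\calm$ to $S$ is free of rank one on $s$. The sheaf $(f\times 1)_*\calm$ is a module over $R\otimes_k\calo_S$, so we may view it as a coherent sheaf on $C'\times S$. Its support is finite over $S$. Let $I$ be the annihilator of $s$ and let $T\subset C'\times S$ be the subscheme it defines. Pushing forward to $S$, we obtain maps
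$$ \calo_S\lm\calo_T\hookrightarrow\calo_S\,s $$
whose composite is an isomorphism. So both maps are isomorphisms, and $T$ is the graph of a morphism $\gamma:S\lm C'$.

Since $Is=0$, the map $A_S\lm\calm$ factors through $A_S/A_SI$, which is the pull-back of $\Psi$ along $\gamma$. The induced surjection $A_S/A_SI\lm\calm$ is a map of flat families with the same Hilbert polynomial, so it is an isomorphism.

If $\calm$ is also the pull-back along $\gamma'$, then the ideal of the graph of $\gamma'$ annihilates $s$. The graph of $\gamma'$ then contains that of $\gamma$, so $\gamma'=\gamma$.
\epf

The universal family is therefore $A$ itself, viewed as a sheaf on $Z\times_CC'$. The transform with this kernel sends an $R$-module $G$ to $A\otimes_{f^*R}f^*G$. It is exact because $A$ is flat over $R$, and its right adjoint is $f_*$. Together with proposition~\ref{pruled} and theorem~\ref{tminimal}, this completes the proof of theorem~\ref{tmori}.

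\section{Euler sequences} \label{seuler}

For the rest of the paper, we assume hypothesis~\ref{alf}. The results of section~\ref{sfibre} then hold on every fibre.

\begin{lemma} \label{lrelative}
Let $P,P'$ be lattices whose restrictions to all fibres are semistable.
\begin{enumerate}
\item If $\mu(P')<\mu(P)$, then $f_*\shom(P,P')=0$.
\item If $\mu(P')>\mu(P)-2$, then $R^1f_*\shom(P,P')=0$.
\item If $\mu(P')>\mu(P)-1$, then the evaluation map $f^*f_*\shom(P,P')\otimes_ZP\lm P'$ is surjective.
\end{enumerate}
\end{lemma}
\pf Since $P$ is locally free, $\shom(P,P')$ is a vector bundle whose restriction to a fibre $\Phi$ is $\shom(P|_\Phi,P'|_\Phi)$. Now use proposition~\ref{pvanish}, cohomology and base change, and Nakayama's lemma.
\epf

By theorem~\ref{tminimal}, we may choose a good lattice $P_0$ with generic fibre $V_0$, taking $P_0=A$ if $A$ is vertically minimal. For both types we have $[L_1:K]=e\,r(V_1)$. So lemma~\ref{lfamily}, applied to any lattice extending $V_1$, gives a good lattice $P_1$ with generic fibre $V_1$. Define $V_{i+2}=\tau V_i$ and $R_{i+2}=R_i$ for $i\geq 0$, and put $r_i=r(V_i)$. Thus $V_i$ is stable of slope $1-i$. The lattice $P_i$ below plays the role of $\calo(-i)$.

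\begin{prop} \label{peuler}
There are good lattices $P_i$ for all $i\geq 0$, with generic fibres $V_i$ and with $f_*\send_AP_i=R_i$, which fit into $R_i$-linear exact sequences
\begin{equation} \label{eeuler}
0\lm P_{i+2}\xrightarrow{\ \iota_i\ }E_i\otimes_{R_{i+1}}P_{i+1}\lm P_i\lm 0.
\end{equation}
Here $E_i:=f_*\shom(P_{i+1},P_i)$, and the second map is evaluation. The $(R_i,R_{i+1})$-bimodule $E_i$ is locally free of rank $2r_{i+1}/r_i$ on the left and $2r_i/r_{i+1}$ on the right.
\end{prop}
\pf Suppose that $P_i$ and $P_{i+1}$ have been constructed. The sheaf $E_i$ is torsion-free, so it is locally free over both $R_i$ and $R_{i+1}$. Its rank over $\calo_C$ is $\chi(V_{i+1},V_i)=2d\,r_ir_{i+1}$, while $R_j$ has rank $d\,r_j^2$. This gives the stated ranks.

The evaluation map is surjective by lemma~\ref{lrelative}iii), and we define $P_{i+2}$ to be its kernel. This is a lattice with $r(P_{i+2})=2r_i-r_i=r_i$. Evaluation is $R_i$-linear, so $R_i$ acts on $P_{i+2}$.

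Apply $\shom(P_{i+1},-)$ to (\ref{eeuler}) and push forward to $C$. The evaluation map induces the identity map of $E_i$. Also $R^1f_*$ vanishes on the middle term, by the projection formula and lemma~\ref{lrelative}ii). Hence both $f_*$ and $R^1f_*$ vanish on $\shom(P_{i+1},P_{i+2})$, and so this bundle has no cohomology on any fibre. By proposition~\ref{pvanish}iv), the restriction of $P_{i+2}$ to every fibre is semistable of slope $-1-i$.

Proposition~\ref{pgeneric}ii) now identifies the generic fibre of $P_{i+2}$ with $V_{i+2}$. The map $R_i\lm f_*\send_AP_{i+2}$ is generically a map between fields of the same degree. As $R_i$ is integrally closed, it is an isomorphism. Thus $P_{i+2}$ is good.
\epf

The lattices $P_0$ and $P_1$ account for all the vertically minimal orders.

\begin{prop} \label{pclassify}
For ruled type, the vertically minimal orders in $Q$ are, up to isomorphism, exactly the orders $\send_A(G\otimes_{R_i}P_i)^{op}$ with $i\in\{0,1\}$ and $G\in\Pic C_i$. For half-ruled type, there is a unique vertically minimal order in $Q$ up to isomorphism.
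\end{prop}
\pf Let $P\subset Q$ be a lattice. If $P$ is good, then $O(P)$ is vertically minimal by lemma~\ref{lrelative}ii) and theorem~\ref{tminimal}. Conversely, suppose that $O(P)$ is vertically minimal, so that it is a good lattice over itself. On each fibre, the Morita equivalence $\shom(P,-)$ preserves ranks, and by proposition~\ref{pRR} it shifts slopes by a constant. Hence $P$ is good.

The bimodule $\omega_A$ is invertible, by the argument given for $\barw$. Tensoring with its powers preserves goodness and does not change $\send_AP$. By proposition~\ref{pgeneric}iv), we may thus assume that $P_\eta\simeq V_i$ with $i\in\{0,1\}$, and that $i=0$ for half-ruled type. Then $G=f_*\shom(P_i,P)$ is a line bundle on $C_i$. The evaluation map $G\otimes_{R_i}P_i\lm P$ is surjective by lemma~\ref{lrelative}iii), so is an isomorphism by comparing ranks.

Conversely, every $G\otimes_{R_i}P_i$ is good, since it is isomorphic to $P_i$ locally on $C$. For half-ruled type, $G$ is a line bundle on $C$, and tensoring with it does not change the endomorphism sheaf.
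\epf

\section{The non-commutative $\PP^1$-bundle} \label{sbundle}

We first recall the construction of [VdB], which was extended to rank $(4,1)$ in [dTP]. All our bimodules are supported on fibre products over $C$, so we treat them as sheaves on $C$.

Let $E$ be an $(R_0,R_1)$-bimodule which is locally free of finite rank on both sides. Its right dual is the $(R_1,R_0)$-bimodule $E^*=\shom_{R_1}(E,R_1)$, and there is a canonical element of $E\otimes_{R_1}E^*$ corresponding to the identity map of $E$. Let $E^{*i}$ denote the $i$-fold right dual, using left duals when $i<0$. The {\em non-commutative symmetric algebra} $\Sy=\Sy(E)$ is the $\mathbb{Z}$-indexed algebra with $\Sy_{ii}=R_i$ which is generated by the bimodules $\Sy_{i,i+1}=E^{*i}$, subject to the vanishing of the canonical elements of $E^{*i}\otimes E^{*(i+1)}$.

A graded right $\Sy$-module is a collection of quasi-coherent $R_j$-modules $M_j$ with action maps $M_i\otimes\Sy_{ij}\lm M_j$. It is {\em torsion} if it is a direct limit of modules which vanish in large degrees. Equivalently, each local section of each $M_i$ is killed by $\Sy_{ij}$ for $j\gg 0$. The torsion modules form a localising subcategory, since $\Sy$ is generated in degree one by coherent bimodules. The quotient category is
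$$ \PP(E):=\QGr\Sy(E). $$
Its structure sheaf is the image of $e_0\Sy=\bigoplus_j\Sy_{0j}$, and pull-back along the projection to $C_0$ is $G\mapsto G\otimes_{R_0}e_0\Sy$. Every module agrees with its truncation to degrees $j\geq 0$ up to torsion. We may therefore discard the negative indices, and we do so.

We take $E=E_0$. By proposition~\ref{peuler}, it has rank $(2,2)$ for ruled type and $(4,1)$ for half-ruled type. Composition of maps makes the sheaves
$$ B_{ij}:=f_*\shom(P_j,P_i),\qquad i,j\geq 0, $$
into an indexed algebra $B$. By lemma~\ref{lrelative}i), we have $B_{ij}=0$ for $j<i$.

\begin{prop} \label{psym}
There is an isomorphism $\Sy(E)\simeq B$.
\end{prop}
\pf By the projection formula, we may view $\iota_i$ as a section of $E_i\otimes_{R_{i+1}}E_{i+1}$. It commutes with $R_i$. The sequence (\ref{eeuler}) is locally split, so it stays exact under $\shom(-,P_{i+1})$. By lemma~\ref{lrelative}, both $f_*$ and $R^1f_*$ vanish on $\shom(P_i,P_{i+1})$. Pushing forward, we obtain a bimodule isomorphism
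$$ E_i^*\xrightarrow{\ \sim\ }E_{i+1},\qquad\lambda\mapsto(\lambda\otimes 1)\iota_i. $$
This formula says that $\iota_i$ becomes the canonical element of $E_i\otimes E_i^*$. Thus $E_i\simeq E^{*i}$ for all $i\geq 0$. Since (\ref{eeuler}) is a complex, the image of $\iota_i$ in $B_{i,i+2}$ is zero. We obtain an algebra map $\Sy\lm B$, which is bijective when $j-i\leq 1$.

Let $j\geq i+2$. We apply $f_*\shom(P_j,-)$ to (\ref{eeuler}) and use lemma~\ref{lrelative}ii) to obtain an exact sequence
$$ 0\lm B_{i+2,j}\xrightarrow{\ \iota_i\ }E_i\otimes_{R_{i+1}}B_{i+1,j}\lm B_{ij}\lm 0. $$
By the definition of $\Sy$, the bimodule $\Sy_{ij}$ is the cokernel of the corresponding map $\Sy_{i+2,j}\lm E_i\otimes\Sy_{i+1,j}$. The proposition follows by induction on $j-i$.
\epf

Let $\pi:\Gr B\lm\QGr B$ be the quotient functor. For an $A$-module $N$, put
$$ \Gamma(N):=\bigoplus_{j\geq 0}f_*\shom(P_j,N)\in\Gr B. $$
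The functor $\Gamma$ commutes with direct limits. It has a left adjoint $\Theta$, which sends $M$ to the coequaliser of the two action maps
$$ \bigoplus_{i\leq j}M_i\otimes_{R_i}B_{ij}\otimes_{R_j}P_j\ \rightrightarrows\ \bigoplus_jM_j\otimes_{R_j}P_j. $$
We have $\Theta(e_iB)=P_i$ and $\Gamma(P_i)=e_iB$. Both functors commute with restriction to open subsets of $C$.

\begin{lemma} \label{lample}
The functor $\pi\Gamma$ is exact, and $\pi\Gamma(N)=0$ only if $N=0$. The same holds over any open subset of $C$.
\end{lemma}
\pf First let $N$ be coherent. As $P_0$ is locally free of rank one over $A$, the module $N$ is a quotient of a finite sum of copies of $P_0\otimes_Z\calo_Z(-m)$, where $\calo_Z(1)$ is ample and $m\gg 0$. This lattice is semistable on every fibre, and $\mu(P_j)\to-\infty$. So lemma~\ref{lrelative} shows that, for $j\gg 0$, we have $R^1f_*\shom(P_j,N)=0$ and the evaluation map $f^*f_*\shom(P_j,N)\otimes_Z P_j\lm N$ is surjective.

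Passing to direct limits, we see that $\bigoplus_jR^1f_*\shom(P_j,N)$ is a torsion $B$-module for every $A$-module $N$. Hence $\pi\Gamma$ is exact.

If $N\neq 0$, then it has a non-zero coherent submodule. So over some affine open subset of $C$, there is a non-zero map $\phi:P_i\lm N$ for some $i$. For every $j\geq i$, the images of the sections of $B_{ij}$ generate $P_i$, by lemma~\ref{lrelative}iii). Thus $\phi B_{ij}\neq 0$ for all $j\geq i$, and $\Gamma(N)$ is not torsion. These arguments apply unchanged over an open subset of $C$.
\epf

\begin{thm} \label{tequiv}
The functor $\pi\Gamma:A\mbox{-}\Mod\lm\QGr B$ is an equivalence, with quasi-inverse induced by $\Theta$.
\end{thm}
\pf We claim that the unit $M\lm\Gamma\Theta(M)$ has torsion kernel and cokernel. This can be checked locally on $C$. Over an affine open set, $M$ has a presentation by direct sums of the modules $e_iB$, and the unit is an isomorphism on such sums. Since $\pi$ and $\pi\Gamma\Theta$ are right exact, the claim follows. Thus the unit gives an isomorphism $\pi\simeq\pi\Gamma\Theta$.

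By lemma~\ref{lample}, the functor $\pi\Gamma$ reflects isomorphisms. The triangle identity and the claim show that $\pi\Gamma$ inverts the counit $\Theta\Gamma(N)\lm N$. So the counit is an isomorphism. Similarly, if $\pi$ inverts a morphism $\alpha$, then so does $\pi\Gamma\Theta$, and hence so does $\Theta$. Therefore $\Theta$ factors through $\QGr B$, and the unit and counit show that the induced functor is quasi-inverse to $\pi\Gamma$.
\epf

We can now finish the proof of theorem~\ref{tmain}. Ruled and half-ruled orders satisfy hypothesis~\ref{alf} by proposition~\ref{pterminal}. The equivalence $A\mbox{-}\Mod\simeq\PP(E)$ is given by proposition~\ref{psym} and theorem~\ref{tequiv}. Parts i) and ii) follow from proposition~\ref{pgeneric}, corollary~\ref{codd} and proposition~\ref{peuler}. If $A$ is vertically minimal, then $P_0=A$ and $R_0=f_*A$. In this case, $\Theta$ sends $e_0B$ to $A$ and sends $G\otimes_{R_0}e_0B$ to $A\otimes_{f^*R_0}f^*G$. By theorem~\ref{tmori}iii), the latter functor is the Mori contraction, which proves part iii).

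\vspace{5mm}
\noindent\textbf{\large References}

\begin{itemize}
\item[{[AdJ]}] M. Artin, A. J. de Jong, ``Stable orders over surfaces'', manuscript
\item[{[AG]}] M. Auslander, O. Goldman, ``Maximal orders'', {\em Trans. AMS} \textbf{97} (1960), p.1-24
\item[{[AZ94]}] M. Artin, J. Zhang, ``Noncommutative projective schemes'', {\em Adv. Math.} \textbf{109} (1994), p.228-287
\item[{[AZ01]}] M. Artin, J. Zhang, ``Abstract Hilbert schemes'', {\em Algebr. Represent. Theory} \textbf{4} (2001), p.305-394
\item[{[BP]}] P. Belmans, D. Presotto, ``Construction of noncommutative surfaces with exceptional collections of length 4'', arXiv:1705.06943
\item[{[BPV]}] P. Belmans, D. Presotto, M. Van den Bergh, ``Comparison of two constructions of noncommutative surfaces with exceptional collections of length 4'', arXiv:1811.08810
\item[{[CC]}] D. Chan, K. Chan, ``Rational curves and ruled orders on surfaces'', arXiv:1106.6086
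\item[{[CI]}] D. Chan, C. Ingalls, ``The minimal model program for orders over surfaces'', {\em Invent. Math.} \textbf{161} (2005), p.427-452
\item[{[CN1]}] D. Chan, A. Nyman, ``Non-commutative Mori contractions and $\PP^1$-bundles'', arXiv:0904.1717
\item[{[CN2]}] D. Chan, A. Nyman, ``Morphisms to noncommutative projective lines'', arXiv:1912.02921
\item[{[dTP]}] L. de Thanhoffer de V\"olcsey, D. Presotto, ``Homological properties of a certain noncommutative del Pezzo surface'', arXiv:1503.03992
\item[{[La]}] S. Langton, ``Valuative criteria for families of vector bundles on algebraic varieties'', {\em Ann. of Math.} \textbf{101} (1975), p.88-110
\item[{[Ny1]}] A. Nyman, ``Noncommutative Tsen's theorem in dimension one'', arXiv:1408.3748
\item[{[Ny2]}] A. Nyman, ``Witt's theorem for noncommutative conics'', arXiv:1503.04341
\item[{[Ra1]}] E. Rains, ``The birational geometry of noncommutative surfaces'', arXiv:1907.11301
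\item[{[Ra2]}] E. Rains, ``The (noncommutative) geometry of difference equations'', arXiv:2504.16187
\item[{[Re]}] I. Reiner, ``Maximal orders'', Academic Press, London (1975)
\item[{[VdB]}] M. Van den Bergh, ``Non-commutative $\PP^1$-bundles over commutative schemes'', {\em Trans. AMS} \textbf{364} (2012), arXiv:math/0102005
\end{itemize}

\end{document}
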